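\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{{\langle r \rangle}}

\begin{document}

\title[Optimal bounds for the Veronese construction]
{Optimal bounds for the Veronese construction: Lefschetz properties and $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Cohen-Macaulay standard graded algebra of dimension $d$ whose $h$-polynomial has degree $s$. Kubitzke and Murai proved that the $h$-vector of its $r$th Veronese subalgebra is the $f$-vector of a flag complex if $s<2r$. We extend this to $s\le(1-\varepsilon)dr\log r/\log\log r$ for $r$ at least a power of $\log d$. The constant is optimal, and a logarithmic lower bound on $r$ cannot be avoided. We also determine the exact range of their Lefschetz theorems, and the threshold in $d$ for unimodality up to an additive constant.
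\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $0$ and integers $d\ge1$ and $r,s\ge2$. The Hilbert series of a standard graded $K$-algebra $A$ of dimension $d$ has the form $h_A(t)/(1-t)^d$, where $h_A(t)=\sum_a h_at^a$ is the {\em $h$-polynomial} of $A$. Let $\mathcal C(d,s)$ be the class of Cohen-Macaulay such algebras with $\deg h_A(t)=s$. Their $h$-vectors are exactly the {\em $M$-sequences} (Hilbert functions of standard graded algebras) whose last nonzero term has index $s$.

We study the {\em Veronese subalgebra} $A^\rr=\bigoplus_{i}A_{ir}$. Put
\[
D=d(r-1),\qquad c(t)=\sum_m c_mt^m=(1+t+\dots+t^{r-1})^d .
\]
The $h$-polynomial of $A^\rr$ has degree $\lfloor (D+s)/r\rfloor$ and coefficients
\begin{equation}\label{hr}
h_i^\rr=\sum_a h_ac_{ir-a}.
\end{equation}

Brenti and Welker \cite{BW} showed that $h_{A^\rr}(t)$ is real-rooted for large $r$. Kubitzke and Murai \cite{KM} proved Lefschetz theorems for $A^\rr_\Theta=A^\rr/(\theta_1^r,\dots,\theta_d^r)$, where $\Theta=\theta_1,\dots,\theta_d$ is a linear system of parameters (l.s.o.p.) for $A$. They also proved that $h_{A^\rr}(t)$ is the $f$-polynomial of a flag complex if $s<2r$, and is unimodal if $s\le r$. Jochemko \cite{Jo} strengthened unimodality to real-rootedness in the same range $s\le r$. For Lefschetz properties of Veronese subalgebras of certain $F$-pure rings in characteristic two, see \cite{HM}. Here we ask for the true range of the conclusions of \cite{KM}, with no additional hypothesis on $A$.

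For Lefschetz properties the answer is exact. The argument of \cite{KM} gives part (i) below with $D$ in place of $D+2$, and part (ii) shows that nothing more can be gained.

\begin{theorem}\label{Lef}
\begin{itemize}
\item[(i)] For every $A\in\mathcal C(d,s)$ and every l.s.o.p.\ $\Theta$ there is a $w\in A_r$ such that, for $0\le i<j$, the map $w^{j-i}:(A_\Theta^\rr)_i\to(A_\Theta^\rr)_j$ is injective if $(i+j)r\le D+2$ and surjective if $(i+j)r\ge D+2s$.
\item[(ii)] There is a reduced $A\in\mathcal C(d,s)$ such that, in the quotient of $A^\rr$ by any l.s.o.p.\ and for any $w\in A_r$, the map $w^{j-i}$ from degree $i$ to degree $j$ is neither injective nor surjective whenever $1\le i<j\le\deg h_{A^\rr}(t)$ and $D+2<(i+j)r<D+2s$.
\end{itemize}
\end{theorem}

The numerical conclusions hold much further. A simplicial complex is {\em flag} if its faces are the cliques of a graph, and its {\em $f$-polynomial} is $\sum_F t^{|F|}$, summed over the faces. The bound $s<2r$ comes from quadratic Gr\"obner bases \cite{ERT}, which are not available beyond it. Our main result is the following.

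\begin{theorem}\label{flag}
For every $0<\varepsilon<1$ there is a constant $C$, independent of $d$, with the following properties.
\begin{itemize}
\item[(i)] If $r\ge(\log 3d)^C$ and
\[
s\le(1-\varepsilon)\,\frac{d\,r\log r}{\log\log r},
\]
then $h_{A^\rr}(t)$ is the $f$-polynomial of a flag complex for every $A\in\mathcal C(d,s)$.
\item[(ii)] This conclusion fails for some $A\in\mathcal C(d,s)$ if $r\ge C$ and $s\ge(1+\varepsilon)dr\log r/\log\log r$. It also fails for some $A\in\mathcal C(d,s)$ if $\lfloor s/r\rfloor>e^r$.
\end{itemize}
\end{theorem}

Thus, for fixed $d$, the optimal bound on $r$ is asymptotic to $s\log\log s/(d\log s)$. The gain is largest when $d$ grows with $s$. For instance, Stanley-Reisner rings of Cohen-Macaulay complexes have $s\le d$. For them $r\ge(\log 3d)^C$ suffices, where \cite{KM} requires $r>d/2$. As every $M$-sequence with $s\le d$ occurs for such a ring \cite{CCA}, no bound below $(1-o(1))\log d$ works for all of them. We do not determine the best exponent $C$, nor whether $\log 3d$ can be replaced by $\log 3s$ in (i).

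Our last result concerns unimodality.

\begin{theorem}\label{uni}
\begin{itemize}
\item[(i)] If $3(s-1)^2\le d(r^2-1)$ or $s-1\le r$, then $h_{A^\rr}(t)$ is unimodal for every $A\in\mathcal C(d,s)$.
\item[(ii)] There is an absolute constant $C$ such that unimodality fails for some $A\in\mathcal C(d,s)$ whenever $3(s-1)^2\ge (d+C)(r^2-1)$.
\end{itemize}
\end{theorem}

A related result is Handelman's theorem \cite{Ha} that $(1+t)^d(1+t^k)$ is unimodal if and only if $d\ge k^2-3$.

\section{Lefschetz Properties}

In this section we prove Theorem \ref{Lef}. Throughout the paper we use that $(c_m)$ is log-concave and symmetric about $D/2$, and that for $d\ge2$ it is strictly increasing for $-1\le m\le D/2$. We also need the theorem of Stanley \cite{St} and Watanabe \cite{Wa}.

\begin{lemma}\label{CI}
In $K[x_1,\dots,x_n]/(x_1^{e_1+1},\dots,x_n^{e_n+1})$, multiplication by $(\sum x_l)^{q-p}$ from degree $p$ to degree $q>p$ is injective if $p+q\le\sum e_l$ and surjective if $p+q\ge\sum e_l$.
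\end{lemma}

\noindent{\sf Proof of Theorem \ref{Lef}:}
(i) Let $B=A/\Theta A$ and $R=K[x_1,\dots,x_d]/(x_1^r,\dots,x_d^r)$. Choose $y\in A_1$ with $y^s\ne0$ in $B$. As a graded $K[y]$-module, $B$ is a direct sum of cyclic modules, each occupying an interval $[a,b]$ of degrees. The summand with $a=0$ is generated by $1$, so it has $b=s$. Hence all summands satisfy $2\le a+b\le2s$. Apply Lemma \ref{CI} to their tensor products with $R$. It follows that on $B\otimes R$ the map $(y+\sum x_l)^{q-p}$ from degree $p$ to degree $q$ is injective for $p+q\le D+2$ and surjective for $p+q\ge D+2s$.

Since $A$ is free over $K[\Theta]$, we may identify $A/(\theta_1^r,\dots,\theta_d^r)$ with $B\otimes R$ as a graded $R$-module. Then $y$ acts by a matrix $Y(x)$, and $Y(0)$ is its action on $B$. For $\eta\neq0$, the substitution $x\mapsto\eta x$ conjugates the action of $\ell=y+\eta^{-1}\sum\theta_l$ to $Y(\eta x)+\sum x_l$. By semicontinuity of rank, the powers of $\ell$ have the above properties for all but finitely many $\eta$. Take $w=\ell^r$.

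(ii) For a finite order ideal $\mathcal O$ of monomials, take the homogeneous coordinate ring of the points $(1:\alpha)$, where $\alpha$ runs over the exponent vectors in $\mathcal O$, and adjoin $d-1$ variables. The resulting algebra $A_{\mathcal O}$ is reduced and Cohen-Macaulay of dimension $d$, and its $h$-vector counts $\mathcal O$ by degree \cite{GGR}. If $\mathcal O'\subset\mathcal O$, then every Artinian reduction of $A_{\mathcal O}^\rr$ surjects onto one of $A_{\mathcal O'}^\rr$.

Let $\mathcal O$ consist of all monomials of degree at most $s$ in $y_1,\dots,y_n$, where $n$ is large, and of the monomials $z_a^e$ with $1\le e\le a\le s$. Let $i,j$ be as in the statement, and put $a=\max\{1,ir-D\}$ and $b=\min\{s,jr\}$. Then $a,b\in[1,s]$. The integer $ir-a$ lies in $[0,D]$ and is closer to $D/2$ than $jr-a$. Likewise $jr-b$ lies in $[0,D]$ and is closer to $D/2$ than $ir-b$. Hence
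\[
c_{ir-a}>c_{jr-a},\qquad c_{ir-b}<c_{jr-b}.
\]
(For $d=1$ the smaller terms vanish.) For $\mathcal O'=\mathcal O\setminus\{z_a^a\}$, the kernel of the surjection is an ideal of dimension $c_{kr-a}$ in degree $k$. So $w^{j-i}$ is not injective. If $\mathcal O'$ consists of the monomials of degree at most $b$ in the $y_l$, then the term with $h_b$ dominates \eqref{hr}, and the quotient is larger in degree $j$ than in degree $i$. So $w^{j-i}$ is not surjective.
\qed

\begin{remark}
For even $d\ge4$, Theorem \ref{Lef} gives the weak Lefschetz property for all $r\ge\max\{d-2,2s-d\}$, and a counterexample for the preceding value of $r$ if that value is at least $2$.
\end{remark}

\section{Flag complexes and $h$-vectors}

We now turn to Theorem \ref{flag}. Call a polynomial {\em flag} if it becomes the $f$-polynomial of a flag complex when its constant term is replaced by $1$. Taking disjoint unions shows that sums of flag polynomials are flag. The join of two flag complexes is flag, and it multiplies their $f$-polynomials.

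For real $y\ge0$ put $b_a(y)=\binom{a+y}{a}=\prod_{l=1}^a(1+y/l)$. Bj\"orner, Frankl and Stanley \cite{BFS} proved the following form of Macaulay's theorem: if $(p_a)$ is an $M$-sequence and $p_a=b_a(y)$ for some $a\ge1$, then $p_{a'}\le b_{a'}(y)$ for all $a'\ge a$.

\begin{lemma}\label{Mac}
Let $(p_a)$ be an $M$-sequence, $1\le a\le a'$ and $y\ge0$.
\begin{itemize}
\item[(i)] If $p_a\le b_a(y)$, then $p_{a'}\le(a'/a)^yp_a$.
\item[(ii)] If $p_a\ge b_a(y)$, then $p_a\ge p_{a'}^{a/a'}\,(b_a(y)e^{-y})^{1-a/a'}$. In particular, $p_a^{1/a}$ is non-increasing.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $b_{a'}(y)\le(a'/a)^yb_a(y)$. For (ii), let $\theta=a/a'$. The ratio $b_a(y)/b_{a'}(y)^\theta$ is non-decreasing in $y$, as its logarithmic derivative shows. It is at least $b_a(y)^{1-\theta}\theta^{\theta y}$, and $\theta^\theta\ge e^{\theta-1}$.
\end{proof}

Like Frohmader \cite{Fr}, we build complexes from the top dimension downwards. For integers $k\ge1$ and $\mu\ge0$, let $x=\max\{2,\lceil\mu^{1/k}\rceil\}$ and write $\mu=\sum_{l=1}^k e_lx^{l-1}$ with $0\le e_l\le x$. For each $l$ with $e_l>0$, take the complete $k$-partite graph with $l-1$ parts of size $x$, one of size $e_l$, and $k-l$ of size $1$. Let $\Delta(k,\mu)$ be the clique complex of the disjoint union of these graphs. It has $\mu$ facets, all of size $k$, and at most $k^2x$ vertices. Its number of faces of size $j\ge 1$ is at most $\mu\binom kj$, and also at most
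\begin{equation}\label{cost}
\binom kj\sum_{l=1}^kx^{\min\{j,l\}}\le(k-j+2)\binom kjx^j .
\end{equation}

\begin{lemma}\label{greedy}
Let $\lambda\ge\max\{3,k_1\}$, let $f_1,\dots,f_{k_1}$ be non-negative integers, and put $X_k=\max\{\lambda,f_k^{1/k}\}$. Suppose that one of the conditions
\[
{\rm(a)}\ \ f_j\ge(12\lambda)^{k-j}X_k^j,\qquad
{\rm(b)}\ \ f_j\ge\lambda^{5\min\{j,k-j\}}X_k^j
\]
holds for all $1\le j<k\le k_1$. Then $1+\sum f_jt^j$ is the $f$-polynomial of a disjoint union of complexes $\Delta(k,\mu_k)$ with $0\le\mu_k\le f_k$.
\end{lemma}

\begin{proof}
For $j=k_1,\dots,1$, let $\mu_j$ be $f_j$ minus the number of faces of size $j$ in the complexes $\Delta(k,\mu_k)$ with $k>j$. By \eqref{cost} and $(X_k+1)^j\le eX_k^j$, this number is at most $ef_j\sum_{i\ge1}4^{-i}$ in case (a), and at most $ef_j\lambda(\lambda+1)/\lambda^{4}$ in case (b). So $\mu_j\ge0$.
\end{proof}

Lemma \ref{greedy} suffices when $d$ is very small compared with $r$. For larger $d$ we use complexes whose lower face numbers depend almost linearly on the top one. The numbers $\mu_k$ are then obtained, up to small errors, by dividing power series. The next lemma will show that they are positive.

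\begin{lemma}\label{saddle}
There is an absolute constant $\kappa\ge2$ with the following property. Let $\lambda\ge d\ge\kappa$ and $1\le T\le r$. Let $g(u)=\sum g_iu^i$ be a product of at most $\lambda$ factors, each of the form $1-u/x$ or $(1+u/x)^{-1}$ with $x\ge\kappa\lambda e^{2T}/d$. Put $q_m=\sum_{i\ge0}g_ic_{m+ir}$ for $m\in\mathbb Z$. If $\kappa dr/T\le m\le D-\kappa d$, then
\begin{itemize}
\item[(i)] $q_m\ge r^{-1}\big(\min\{m,D-m\}/(\kappa d)\big)^d$;
\item[(ii)] if also $m\le dr/\kappa$, then $|q_{m'}|\le2q_m\exp\big(-\frac{d(m-m')}{\kappa m}\big)$ for all $m'\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the saddle point method. All implied constants are absolute, and $c_0$ denotes a small positive constant. Write $e^{\phi(z)}=\sum_{l=0}^{r-1}e^{lz/r}$, $\psi(z)=\log g(e^{-z})$ and $\Phi=d\phi+\psi$, so that
\[
q(z):=\sum_mq_me^{mz/r}=e^{\Phi(z)}.
\]
Let $-T\le z\le r$ and $\sigma=1/(1+|z|)$. The truncated geometric distribution with weights $e^{lz/r}$ on the points $l/r$ has variance $\phi''(z)\asymp\sigma^2$, third absolute central moment $O(\sigma^3)$, and largest atom $O(1/(r\sigma))$. Its mean $\phi'(z)$ is at distance $\asymp\sigma$ from $0$ if $z\le0$, and from $1-1/r$ if $z\ge0$.

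Let $|\theta|\le\pi r$. With $S=r^2\sin^2\frac{\theta}{2r}$, $R=r^2\sinh^2\frac z{2r}$ and $\gamma=R/\sinh^2\frac z2\le\cosh^{-2}\frac z4$, we have
\[
\big|e^{\phi(z+i\theta)-\phi(z)}\big|^{-2}
=1+\frac{S-\gamma\sin^2(\theta/2)}{R+\gamma\sin^2(\theta/2)}\ge1+c_0\sigma^2\theta^2 .
\]
Indeed, the numerator is at least $(1-\gamma)S\gg\theta^2\min\{1,z^2\}$ and at least $S-\sin^2(\theta/2)\gg\theta^2\min\{1,\theta^2\}$, while the denominator is $O(z^2+\min\{1,\theta^2\})$.

On the vertical line through $z$, the function $\psi$ and its first three derivatives are $O(de^{-z-2T}/\kappa)$, hence $O(d\sigma^3/\kappa)$. In particular, $\operatorname{Re}\psi(z+i\theta)-\psi(z)=O(d\sigma^3\min\{1,\theta^2\}/\kappa)$. For large $\kappa$ we obtain
\[
|q(z+i\theta)|\le q(z)(1+c_0\sigma^2\theta^2)^{-d/4},\qquad \Phi''(z)\asymp d\sigma^2,
\]
and $\Phi'''(z+i\theta)=O(d\sigma^3)$ for $|\theta|\le c_0/\sigma$. Also $r\Phi'(z)\asymp dr\sigma$ for $z\le0$, and $D-r\Phi'(z)\asymp dr\sigma$ for $z\ge0$. So we can choose $z\in[-T,r]$ with $r\Phi'(z)=m$. For every $m'$,
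\[
q_{m'}e^{m'z/r}=\frac1{2\pi r}\int_{-\pi r}^{\pi r}q(z+i\theta)e^{-im'\theta/r}\,d\theta .
\]
Take $m'=m$ and substitute $\theta=\vartheta/\sqrt{\Phi''(z)}$. As $d\to\infty$, the integrand divided by $q(z)$ tends to $e^{-\vartheta^2/2}$, uniformly in the other parameters, and it is $O(1/(1+\vartheta^2))$. Thus, for large $d$, the integral is at least half the integral of the absolute value. Therefore
\[
q_m\asymp\frac{e^{\Phi(z)-z\Phi'(z)}}{r\sigma\sqrt d},\qquad |q_{m'}|\le2q_me^{(m-m')z/r}.
\]
Now $\phi(z)-z\phi'(z)$ is the entropy of our distribution, which is at least $\log(r\sigma)-O(1)$, and $\psi(z)-z\psi'(z)=O(d)$. This gives (i). If $m\le dr/\kappa$, then $z<0$ and $|z|\asymp dr/m$, which gives (ii).
\end{proof}

\noindent{\sf Proof of Theorem \ref{flag} (i):}
If no $C$ works, there is a sequence of counterexamples with $r\to\infty$ and $\log 3d=r^{o(1)}$. All asymptotic statements refer to this sequence. By \cite[Theorem 1.3]{KM} we have $s\ge2r$. The integer $\lambda=d+\lceil s/r\rceil$ bounds the degree of $h_{A^\rr}(t)$, and eventually
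\begin{equation}\label{lam}
\lambda\le\Big(1-\frac\varepsilon2\Big)\frac{d\log r}{\log\log r},\qquad
(\lambda/d)^\lambda\le r^{(1-\varepsilon/2)d}.
\end{equation}

\smallskip\noindent{\em Step 1: small dimension.}
Suppose that $d\le(\log\log r)^4$. By \eqref{lam}, the number $N=r^d/(e^dd!)$ is at least $(12\lambda)^\lambda$. The coefficients of $h_A(t)c(t)$ form an $M$-sequence. They dominate those of the symmetric unimodal polynomial $(1+\dots+t^s)c(t)$, whose coefficient of $t^{r-1}$ is $\binom{r-1+d}d$. So $h_j^\rr\ge r^d/d!$ for $1\le j<\deg h_{A^\rr}(t)$. Write $r^d/d!=b_{jr}(y)$, where $y\le d$. Lemma \ref{Mac} (ii) gives
\[
h_j^\rr\ge\max\{N,h_k^\rr\}^{j/k}N^{1-j/k}\qquad(k>j).
\]
So Lemma \ref{greedy} (a) applies.

We may therefore assume that $d>(\log\log r)^4$. Put $L=\lceil\log\lambda\rceil$. Then $L\to\infty$, $L^3=o(d)$ and $L=r^{o(1)}$. Apply Lemma \ref{saddle} (ii) with $g=1$, $T=r$ and $m=\lceil dr/L^2\rceil$. By log-concavity and symmetry, we get
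\begin{equation}\label{steep}
c_{m+r}\le\lambda^{-10}c_m\qquad\text{for all }m\ge D':=D-dr/L^2 .
\end{equation}

\smallskip\noindent{\em Step 2: layers.}
Let $n=\lambda^2+1$. For each integer $0\le\nu\le\lambda^2$ with $r^\nu\le\max_a h_a$, define a {\em layer} $H$ as follows. Let $s'$ be the largest $a$ with $h_a\ge r^\nu$. Put $H_a=\min\{h_a,r^{\nu+1}\}$ for $a\le s'$, or $H_a=h_a$ if $\nu=\lambda^2$, and put $H_a=0$ for $a>s'$. By Macaulay's theorem, $H$ is an $M$-sequence.

The sum of $H_a$ over all layers lies between $h_a$ and $nh_a$. Hence there are real numbers $H_a^*\in[H_a/n,H_a]$ whose sum over all layers is $h_a$. Put
\[
F_k=\sum_aH_ac_{kr-a},\qquad F_k^*=\sum_aH^*_ac_{kr-a}.
\]
Round each $F_k^*$ up or down to an integer $E_k$, so that the sum of $E_k$ over all layers is $h_k^\rr$. Then $F_k/n-1<E_k\le F_k$. It suffices to fix a layer and prove that $E(t)=\sum E_kt^k$ is flag. The largest $k$ with $F_k>0$ is $\lambda'=\lfloor(D+s')/r\rfloor\ge d/3$, and $F_{\lambda'}\ge r^\nu$. We will use the following fact.

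\smallskip
$(*)$ {\em If $F_{k_1}\ge r^{2Lk_1}$, and $R_j\in[F_j/(2n),F_j]$ are integers for $1\le j\le k_1$, then $\sum_{j=1}^{k_1}R_jt^j$ is flag.}
\smallskip

Indeed, Lemma \ref{Mac} (ii) for the coefficients of $H(t)c(t)$ first gives $F_j\ge r^{2Lj}\ge b_{jr}(jL)$. Since $b_{jr}(jL)e^{-jL}\ge r^{jL/2}$, it then gives $F_j\ge F_k^{j/k}r^{L\min\{j,k-j\}/4}$ for $k>j$. As $r^{L/4}$ exceeds any fixed power of $\lambda$, Lemma \ref{greedy} (b) applies.

If $\nu\ge2L\lambda'$, which includes the case $\nu=\lambda^2$, then $E(t)$ is flag by $(*)$. So let $\nu<2L\lambda'$, and put
\[
Y=d+\nu,\qquad M=r^Y,\qquad J=\lceil Y/L^2\rceil=o(\lambda').
\]
Note that $\lambda/J\le L^2\log r$, so that $r$, $2^\lambda$ and $(\lambda/J)^Y$ are all $M^{o(1)}$. Let $(p_a)$ be either $H$ or the coefficient sequence of $H(t)c(t)$. Its terms are at most $rM$, whereas $b_a(2Y)\ge(r/4L^2)^{2Y}\ge rM$ for $a\ge Jr/2$. By Lemma \ref{Mac} (i),
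\begin{equation}\label{slow}
p_{a'}\le(a'/a)^{2Y}p_a\le M^{o(1)}p_a\qquad(Jr/2\le a\le a'\le\lambda r).
\end{equation}
The integer $k$ with $D/2\le kr-s'<D/2+r$ is at least $\lambda'/2$, and $F_k\ge r^\nu c_{kr-s'}\ge M^{1-o(1)}$ by Lemma \ref{saddle} (i). So \eqref{slow} yields
\begin{equation}\label{big}
F_j\ge M^{1-o(1)}\qquad(J\le j\le4J).
\end{equation}

\smallskip\noindent{\em Step 3: almost linear building blocks.}
Put $\delta=\varepsilon/14$, $Z=\lceil M^{\delta/J}\rceil$ and $T_i=24\kappa^2(1+Y/i)$. Let
\[
x_i=Z\quad(4J<i\le5J),\qquad x_i=\lceil\kappa\lambda e^{4T_i}/d\rceil\quad(i>5J).
\]
For $i>4J$ we have $T_i=O(L^2)$, while $Z\ge r^{\delta L^2/2}$. Hence $\kappa\lambda e^{4T_i}/d\le x_i\le Z$ for all these $i$. For $k>4J$ define
\[
\beta_k(u)=\frac{1}{1-u/Z}\prod_{4J<i\le k}\Big(1+\frac u{x_i}\Big),\quad
B_k=t^k\beta_k(1/t),\quad \Pi_k=Z^{4J}\prod_{4J<i\le k}x_i,
\]
where $B_k$ is expanded in decreasing powers of $t$. Let $N_0=(12\lambda)^{4J}=M^{o(1)}$. Since $\sum_{5J<i\le\lambda}T_i=O(\lambda+Y\log(\lambda/J))=o(\log M)$, \eqref{lam} gives
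\begin{equation}\label{gran}
N_0\Pi_k\le M^{5\delta+o(1)}(\lambda/d)^\lambda\le M^{1-2\delta+o(1)}\qquad(k\le\lambda).
\end{equation}

For an integer $N\ge N_0$, Lemma \ref{greedy} (a) applies to $f_j=NZ^j$, $1\le j\le4J$. Keep only the parts $\Delta(k,\mu_k)$ with $k\ge2J$. This gives a flag complex $W_N$ with exactly $NZ^j$ faces of size $j$ for $2J\le j\le4J$, and at most $NZ^j$ for $j<2J$.

Let $4J<k\le\lambda'$ and let $0\le\mu\le F_k$ be an integer. Put $N=\lfloor\mu/\Pi_k\rfloor$ if $\mu\ge N_0\Pi_k$, and $N=0$ otherwise. Let $\Gamma(k,\mu)$ be the disjoint union of two flag complexes:
\begin{itemize}
\item the {\em main part}, the join of $W_N$ with discrete sets of sizes $x_{4J+1},\dots,x_k$, which is omitted if $N=0$;
\item the {\em remainder} $\Delta(k,\mu-N\Pi_k)$.
\end{itemize}
It has exactly $\mu$ faces of size $k$ and no larger ones. We have
\[
N\Pi_kB_k=\sum_{j\le4J}NZ^jt^j\prod_{4J<i\le k}(1+x_it).
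\]
So the $f$-polynomial of the main part is coefficientwise at most $N\Pi_kB_k$, and the difference has coefficients at most $2^{\lambda+1}\mu Z^{-2J}$. Since $\mu\le rM$ and $\mu-N\Pi_k\le N_0\Pi_k$, \eqref{gran} gives the first of the following properties. The other two are immediate from the construction.
\begin{itemize}
\item[(P1)] The face numbers of the remainder, and the coefficients of the difference between the $f$-polynomial of $\Gamma(k,\mu)$ and $\mu B_k$, are at most $M^{1-\delta}$ in absolute value.
\item[(P2)] $\Gamma(k,\mu)$ has at most $\mu\lambda^{k-j}$ faces of size $j\ge1$.
\item[(P3)] $\Gamma(k,\mu)$ has at most $\lambda^4(rM)^{1/(2J)}$ vertices.
\end{itemize}

\smallskip\noindent{\em Step 4: degrees above $4J$.}
For $k=\lambda',\dots,4J+1$, let $\mu_k$ be the coefficient of $t^k$ in $E-\sum_{l>k}G_l$, and let $G_k$ be the $f$-polynomial of $\Gamma(k,\mu_k)$. Clearly $\mu_k\le F_k$ and $\mu_{\lambda'}\ge0$. For the recursion to continue we must show that $\mu_k\ge0$ for $k<\lambda'$.

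If $kr-s'\ge D'$, then \eqref{steep} gives $F_l\le\lambda^{-10(l-k)}F_k$ for $l>k$, and in particular $F_k\ge\lambda^{10}$. By (P2), $\mu_k\ge F_k/n-1-2\lambda^{-9}F_k\ge0$.

Now let $kr-s'<D'$. Put $g=1/\beta_{k+1}$ and $\Lambda(\sum_j a_jt^j)=\sum_{i\ge0}g_ia_{k+i}$. For $l>k$, $\Lambda(B_l)$ is the coefficient of $u^{l-k}$ in $\beta_l/\beta_{k+1}$. This is a polynomial of degree $l-k-1$, so $\Lambda(B_l)=0$. The polynomial $E-\sum_{l>k}G_l$ has degree at most $k$, so $\Lambda$ maps it to $\mu_k$. Using (P1) and $\sum|g_i|\le2^\lambda$, we obtain
\begin{equation}\label{mu}
\mu_k\ge\Lambda\Big(\sum_j F_j^*t^j\Big)-M^{1-\delta+o(1)}
=\sum_mH^*_{kr-m}\,q_m-M^{1-\delta+o(1)},
\end{equation}
with $q_m$ as in Lemma \ref{saddle}. That lemma applies with $T=T_k$, because $T_k\le2T_i$ for $i\le k+1$. Put $m_0=\kappa dr/T$. Then
\[
m_0\gg dr/L^2,\qquad m_0\ge r,\qquad 3m_0\le\min\{dr/\kappa,\ kr/2\}.
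\]
We have $q_m\ge0$ for all $m\ge m_0$, by Lemma \ref{saddle} (i) if $m\le D'$, and by \eqref{steep} and $|g_i|\le\lambda^i$ otherwise.

To each $m'<m_0$ associate the integer $m\in[2m_0,2m_0+r)$ congruent to it modulo $r$. Since $kr-m\ge kr/2$, \eqref{slow} and Lemma \ref{saddle} (ii) give
\[
H^*_{kr-m'}|q_{m'}|\le2nH^*_{kr-m}q_m
\exp\Big(\Big(\frac{4Y}{k}-\frac{T}{3\kappa^2}\Big)\frac{m-m'}r\Big).
\]
Here $4Y/k\le T/(6\kappa^2)$, $T/(6\kappa^2)\ge4$ and $m-m'\ge m_0$. So the terms associated with a given $m$ sum to at most $4ne^{-d/(6\kappa)}H^*_{kr-m}q_m\le\frac12H^*_{kr-m}q_m$. Consequently the last sum in \eqref{mu} is at least half of any one of its terms with $m\ge m_0$.

Take $m=\max\{\lceil m_0\rceil,kr-s'\}\le D'$. Then $q_m\ge r^{(1-o(1))d}$ by Lemma \ref{saddle} (i). Either $kr-m=s'$ or $kr/2\le kr-m\le s'$, so $H^*_{kr-m}\ge r^\nu M^{-o(1)}$ by \eqref{slow}. Thus $\mu_k\ge M^{1-o(1)}-M^{1-\delta+o(1)}>0$.

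\smallskip\noindent{\em Step 5: the remaining degrees.}
The polynomial $E-\sum_{l>4J}G_l$ has degree at most $4J$, and $F_{4J}\ge r^{8LJ}$ by \eqref{big}. By $(*)$ it is flag, and hence so is $E$, once we know that the complexes $\Gamma(l,\mu_l)$ together have $o(F_j/n)$ faces of size $j$ for $1\le j\le4J$.

Let $j<J$. By (P3), the total number $v$ of vertices is at most $\lambda^5(rM)^{1/(2J)}$. On the other hand, $F_j^{1/j}\ge F_J^{1/J}\ge M^{(1-o(1))/J}$, and $M^{1/J}\ge r^{L^2/2}$. So $v^j=o(F_j/n)$.

Let $J\le j\le4J$. The remainders are negligible by (P1) and \eqref{big}. The main part of $\Gamma(l,\mu_l)$ contributes at most $F_l$ times the coefficient of $u^{l-j}$ in $\beta_l$. If $l>5J$, at least $J$ of these $l-j$ powers of $u$ come from the factor $\beta_{5J}$. So the contribution is at most $4^\lambda Z^{-J}F_l\le M^{1-\delta+o(1)}$, which is negligible. If $l\le5J$, then by \eqref{slow} it is at most
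\[
F_l(\lambda/Z)^{l-j}\le F_j(\lambda e^{2L^2}/Z)^{l-j},
\]
and these terms sum to $o(F_j/n)$. This completes the proof.
\qed
\smallskip

For the converse we use the inequality of Fisher and Ryan \cite{FR}: if a graph has $f_j$ cliques of size $j$ and $f_{\omega+1}=0$, then
\begin{equation}\label{FR}
\Big(f_k\Big/\binom\omega k\Big)^{1/k}\le\Big(f_{k-1}\Big/\binom\omega{k-1}\Big)^{1/(k-1)}\qquad(2\le k\le\omega).
\end{equation}

\noindent{\sf Proof of Theorem \ref{flag} (ii):}
Put $k=\lfloor s/r\rfloor$. For the first assertion let $A$ be a hypersurface ring, so $h_A(t)=1+\dots+t^s$. For large $r$ we have $k>d+1$, so $h_{k-1}^\rr=h_k^\rr=r^d$. Also $\omega=\deg h_{A^\rr}(t)\le k+d$. If $h_{A^\rr}(t)$ is flag, then \eqref{FR} gives $r^d\ge(k/(d+1))^k$. This is false for $k\ge(1+\varepsilon/2)d\log r/\log\log r$ and large $r$.

For the second assertion let $h_a=\binom{n+a-1}a$ for $a\le s$, and let $n\to\infty$. Suppose that there are graphs with $f_j=h_j^\rr$. Then $f_j\sim n^{jr}/(jr)!$ for $j\le k$, and $f_{k+1}=O(n^s)=o(f_1^{k+1})$. By the graph removal lemma \cite{EFR}, all cliques of size $k+1$ can be destroyed by deleting $o(f_1^2)$ edges. This does not change the asymptotics of $f_1,\dots,f_k$. Now \eqref{FR} with $\omega=k$ gives
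\[
k^k\le\frac{((kr)!)^{k-1}}{((kr-r)!)^k}\le\frac{(kr)^{kr}}{(kr)!}\le e^{kr},
\]
contradicting $k>e^r$.
\qed

\section{Unimodality of $h$-vectors}

It remains to prove Theorem \ref{uni}. The model is the classical fact that a mixture of normal densities of equal variance is unimodal when their means lie in an interval of two standard deviations. For $z\equiv D\pmod2$ let $\bar c(z)=c_{(D+z)/2}$, and put
\[
P(z)=2\bar c(z)-\bar c(z-2r)-\bar c(z+2r),\qquad Q(z)=\bar c(z-2r)-\bar c(z+2r).
\]
Arguments of $P$ and $Q$ always have this parity. The function $\bar c$ is even and non-increasing in $|z|$. So $P$ is even, $Q$ is odd, $Q(z)\ge0$ for $z\ge0$, and
\begin{equation}\label{PQ}
P(z)\ge|Q(z)|\quad(|z|\le r),\qquad Q(z)\ge|P(z)|\quad(z\ge r).
\end{equation}
With $[r]=(q^r-q^{-r})/(q-q^{-1})$, we have $\sum P(z)q^z=-(q^r-q^{-r})^2[r]^d$ and $\sum Q(z)q^z=(q^{2r}-q^{-2r})[r]^d$. Define an odd function $U$ by $\sum U(z)q^z=(q-q^{-1})[r]^{d+2}$. Then
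\begin{equation}\label{U}
\begin{split}
U(z+1)-U(z-1)&=P(z),\\
d\,\big(U(z+1)+U(z-1)\big)&=(d+2)rQ(z)+zP(z).
\end{split}
\end{equation}
The second identity follows by applying $q\frac{\partial}{\partial q}$ to the generating function of $P$.

\begin{lemma}\label{gauss}
Let $d\ge4$, $V=(d(1-r^{-2})+2)/3$ and $x=z/(r\sqrt V)$. There are $\alpha,\beta>0$, depending only on $d$ and $r$, such that
\[
|P(z)/\alpha-(1-x^2)e^{-x^2/2}|\le\eta/V,\qquad Q(z)/\beta=xe^{-x^2/2}+O(1/d),
\]
where $\eta=0.43$ for $d=4$, $\eta=0.4$ for $d\ge5$, and the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $\chi=\sin y/(r\sin(y/r))$ and $n=d+2$. By Fourier inversion, $P(z)$ and $Q(z)$ are $8r^{d-1}/\pi$ times
\[
\int_0^{\pi r/2}\chi^d\sin^2y\,\cos\frac{zy}r\,dy\quad\text{and}\quad
\int_0^{\pi r/2}\chi^d\sin y\cos y\,\sin\frac{zy}r\,dy .
\]
We compare the first integral with
\[
\int_0^\infty y^2e^{-Vy^2/2}\cos\frac{zy}r\,dy=\sqrt{\pi/2}\;V^{-3/2}(1-x^2)e^{-x^2/2},
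\]
and measure errors in units of $\sqrt{\pi/2}\,V^{-5/2}$.

For $0\le y<\pi$ we have $\log(\sin y/y)=-\sum_{k\ge1}\zeta(2k)y^{2k}/(k\pi^{2k})$. Hence $\chi^d\sin^2y=y^2e^{-Vy^2/2-w}$, where $0\le w\le ny^4/(180(1-y^2/\pi^2))$. Since $n\ge6$,
\[
1-e^{-w}\le\frac{w}{1+w/2}\le\frac{ny^4/180}{1-y^2/\pi^2+ny^4/360}\le\frac{ny^4}{150}.
\]
Also $ny^4/150\ge1$ for $y\ge\pi$. So the interval $[0,\pi]$ and the Gaussian tail together contribute at most $\frac n{150}\int_0^\infty y^6e^{-Vy^2/2}dy$, which is $n/(10V)$ units. For $r=2$ this is at most $0.4$, and there is no other error.

For $r\ge3$ it is at most $0.3375$, and we must add
\[
\int_\pi^{\pi r/2}|\chi|^d\sin^2y\,dy\le\int_\pi^\infty\Big(\frac\pi{2y}\Big)^d\sin^6y\,dy\le\frac5{16}\cdot\frac\pi{2^d(d-1)} .
\]
For the last step, symmetrize the convex function $y^{-d}$ about the midpoint of each period and apply Chebyshev's integral inequality. As $V\le n/3$, this term is at most $\frac{5}{16}\sqrt{2\pi}\,(n/3)^{5/2}/(2^d(d-1))$ units. That is less than $0.0925$ for $d=4$, and less than $0.051$ for $d\ge5$.

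Similarly, $\chi^d\sin y\cos y-ye^{-Vy^2/2}=O(y^3+dy^5)e^{-dy^2/8}$ on $[0,\pi]$. Its integral is $O(d^{-2})$, and the tails are exponentially small. The main term is $\sqrt{\pi/2}\,V^{-1}xe^{-x^2/2}$, which gives the estimate for $Q$.
\end{proof}

\begin{lemma}\label{pair}
Let $\ell=\max\{r,\sqrt{d(r^2-1)/3}\}$, and let $r\le u\le v$ with $u+v\le2\ell$. Then $P(u)+P(v)\ge0$. If moreover $P(v)<0$, then $Q(u)\le Q(v)$.
\end{lemma}

\begin{proof}
If $\ell=r$, this follows from \eqref{PQ}. Otherwise $d\ge4$. Put $\gamma(x)=(1-x^2)e^{-x^2/2}$, and let $x\le x'$ correspond to $u,v$ as in Lemma \ref{gauss}. Then $x\ge V^{-1/2}$ and $x+x'\le2m$, where $m^2=1-2/(3V)$. We need $\gamma(x)+\gamma(x')\ge2\eta/V$.

If $x<1/3$, then $V>9$, $\gamma(x)>0.8$ and $\gamma(x')>-0.45$, which suffices. On $[1/3,\infty)$ we have $\gamma(\xi)\ge2e^{-1/2}(1-\xi)$, because the log-concave function $(1+\xi)e^{-\xi^2/2}$ exceeds $2e^{-1/2}$ at $1/3$ and equals it at $1$. So for $x\ge1/3$,
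\[
\gamma(x)+\gamma(x')\ge4e^{-1/2}(1-m)>\frac{1.6}{(1+m)V}.
\]
This suffices too, since $m<1$, and $m<0.82$ when $d=4$.

By \eqref{U}, the value of $U(z+1)+U(z-1)$ at $v$ exceeds its value at $u$ by $P(u)+2P(u+2)+\dots+2P(v-2)+P(v)$. Pairing opposite terms shows that this is non-negative. If $P(v)<0$, then $P(u)>0$, and the second identity in \eqref{U} gives $Q(u)\le Q(v)$.
\end{proof}

\noindent{\sf Proof of Theorem \ref{uni}:}
Given $i$, put $z_a=2(ir-a)-D$. By \eqref{hr},
\begin{equation}\label{sums}
\sum_ah_aP(z_a)=2h_i^\rr-h_{i-1}^\rr-h_{i+1}^\rr,\qquad
\sum_ah_aQ(z_a)=h_{i-1}^\rr-h_{i+1}^\rr .
\end{equation}

(i) Suppose that unimodality fails. Then there are $i\le j$ with $h_{i-1}^\rr>h_i^\rr\le h_{i+1}^\rr$ and $h_j^\rr<h_{j+1}^\rr$. The strict inequalities force $z_0>r$ and $z_s<-r$. By \eqref{sums}, $\sum_ah_a(P+\tau Q)(z_a)\le0$ for all $\tau\in[-1,1]$.

We claim that some $\tau\in[-1,1]$ satisfies
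\[
(P+\tau Q)(z_a)\ge0\quad(1\le a\le s),\qquad \tau\sum_{a=0}^sQ(z_a)\ge0 .
\]
By hypothesis $z_1-z_s\le2\ell$. By \eqref{PQ} and Lemma \ref{pair}, $P\ge0$ on $[-\ell,\ell]$. Suppose first that $z_1+z_s\ge0$. Then $z_s\ge-\ell$ and $\sum_{a=0}^sQ(z_a)\ge0$. If $P(z_a)\ge0$ for all $a\ge1$, take $\tau=0$. Otherwise let $\tau=-P(v)/Q(v)$ be maximal among the $v\in\{z_1,\dots,z_s\}$ with $P(v)<0$. All these $v$ exceed $\ell$, so $0<\tau\le1$. The required inequality holds for $z_a\ge-r$, by the choice of $\tau$ and \eqref{PQ}. For $z_a=-u<-r$, Lemma \ref{pair} gives $\tau Q(u)\le\tau Q(v)=-P(v)\le P(u)$. If instead the even integer $z_1+z_s$ is negative, then $z_0+z_s\le0$, and the mirror image of this argument gives a suitable $\tau\le0$. This proves the claim.

Since $h_a\ge1=h_0$, the claim and \eqref{U} give
\[
\sum_ah_a(P+\tau Q)(z_a)\ge\sum_{a=0}^sP(z_a)=U(z_0+1)+U(1-z_s).
\]
Both arguments of $U$ are positive, and one of them is at most $s+1\le(d+2)(r-1)+1$. By strict unimodality of $[r]^{d+2}$, the right-hand side is positive, a contradiction.

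(ii) It suffices to make \eqref{hr} non-unimodal for some $h(t)=p\,t+p't^b$ with $p,p'>0$ and $2\le b\le s$. Indeed, such a polynomial is a limit of multiples of $h$-polynomials from $\mathcal C(d,s)$. To see this, take the order ideal consisting of all monomials of degree at most $b$ in many variables, the first $s$ powers of another variable, and a suitable number of further variables.

If $d$ is bounded and $C$ is large, then $s\ge(d+2)r$. For $h(t)=t+t^s$, the sequence \eqref{hr} then has an internal zero at $i=d+1$. So we may assume that $d$ is large.

Let $b=\min\{s,1+\lceil2r\sqrt V\rceil\}$ and $m=(b-1)/(r\sqrt V)$. Then
\[
\min\{4,\,1+(C/4-1)/V\}\le m^2\le9 .
\]
Choose $i$ with $|z_1+z_b|\le2r$. Put $v=z_1$ and $u=-z_b$, and let $x,x'$ correspond to $u,v$. Then $x+x'=2m$ and $|x-x'|\le2/\sqrt V$, so $xx'\ge m^2-1/V$. By Lemma \ref{gauss}, $Q(u)$ and $Q(v)$ are positive, and
\[
\frac{P(u)Q(v)+P(v)Q(u)}{\alpha\beta}=(x+x')(1-xx')e^{-(x^2+x'^2)/2}+O(1/d).
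\]
This is negative when $C$ and $d$ are large. For $h(t)=Q(u)t+Q(v)t^b$, the first sum in \eqref{sums} is therefore negative and the second is zero. Hence $h_{i-1}^\rr>h_i^\rr<h_{i+1}^\rr$.
\qed

\end{document}
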